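\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}
\title[On the gauge-invariant uniqueness theorem]
{On the gauge-invariant uniqueness theorem
for {\boldmath $C^*$}-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of both implications of Katsura's
gauge-invariant uniqueness theorem for an arbitrary $C^*$-correspondence.
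It uses no filtration of the core, and no compact operators on higher
tensor powers or on the Fock module.
The same argument covers Toeplitz algebras and relative
Cuntz-Pimsner algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In \cite{Ka1}, Katsura studies a $C^*$-algebra $\cO_X$ attached to an
arbitrary $C^*$-correspondence $X$, extending a construction of
Pimsner \cite{Pi}.
His gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Ka1} says that
a covariant representation of $X$ is faithful on $\cO_X$ exactly when
it is injective and admits a gauge action.
The shortest earlier proof that we know is due to Kakariadis \cite{Kak},
and is also followed in \cite{Fr}.
For sufficiency, both \cite{Ka1} and \cite{Kak} represent the algebras
$\cK(X^{\otimes n})$, build from them a filtration of the core
(the fixed point algebra) by $C^*$-subalgebras, and argue by induction
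along it.
For necessity, they make a separate study of an ideal of compact
operators on the Fock module.

In this paper, we dispense with both pieces of machinery.
We get the two implications from one observation about products
$t(\xi_1)\cdots t(\xi_n)$, which we call paths.
If a non-zero element $c$ annihilates all long paths, and $w$ is a longest
path with $cw\neq 0$, then $(cw)^*(cw)$ is a non-zero element
annihilating $t(X)$.
In each implication, a counterexample would supply such an element $c$,
because a $*$-homomorphism which is not isometric has a kernel.

Sections \ref{SecRep} and \ref{SecAlg} contain the definitions and some
well-known computations.
In Section \ref{SecAnn}, we make the observation above and apply it to
gauge-invariant ideals, which gives sufficiency.
In Section \ref{SecInj}, we apply it to the ideal generated by the
covariance relations, which gives necessity.
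The uniqueness theorems are in Section \ref{SecGIUT}, at the end of
which we say what is borrowed from earlier proofs.
The results of \cite{Ka1} on nuclearity, exactness and $K$-theory are not
treated here.

\medskip

We write $\T$ for the circle group, and ideals are always closed and
two-sided.
Apart from the existence of the map $\psi_t$ below, which is needed to
define $\cO_X$, we quote only textbook facts on Hilbert modules \cite{La}
and $C^*$-algebras.
In particular, a $*$-homomorphism between $C^*$-algebras has closed range
and is isometric if it is injective, and the sum of a $C^*$-subalgebra
and an ideal is closed \cite[Section 3.1]{Mu}.

\section{$C^*$-correspondences and their representations}\label{SecRep}

Throughout, $A$ is a $C^*$-algebra and $X$ is a {\em $C^*$-correspondence}
over $A$, that is, a right Hilbert $A$-module with a $*$-homomorphism
$\varphi_X$ from $A$ to the algebra $\cL(X)$ of adjointable operators.
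Nothing further is assumed about $A$, $X$ or $\varphi_X$.
The ideal $\cK(X)$ of $\cL(X)$ is the closed linear span of the operators
$\theta_{\xi,\eta}\colon\zeta\mapsto\xi\ip{\eta}{\zeta}_X$.

\begin{definition}
A {\em representation} $(\pi,t)$ of $X$ on a $C^*$-algebra $B$ is given by
a $*$-homomorphism $\pi\colon A\to B$ and a linear map $t\colon X\to B$ with
$$t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta}_X),\qquad
\pi(a)t(\xi)=t(\varphi_X(a)\xi)$$
for $\xi,\eta\in X$ and $a\in A$.
It is {\em injective} if $\pi$ is.
We write $C^*(\pi,t)$ for the $C^*$-subalgebra generated by $\pi(A)$
and $t(X)$.
\end{definition}

The $C^*$-identity shows that $t(\xi)\pi(a)=t(\xi a)$, that $t$ is
contractive, and that $t$ is isometric when $\pi$ is injective.
There is a unique $*$-homomorphism $\psi_t\colon\cK(X)\to C^*(\pi,t)$ with
$\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$ \cite[Lemma 2.2]{KPW}.
By checking on $k=\theta_{\xi,\eta}$, we get
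\begin{equation}\label{psi}
\psi_t(k)t(\xi)=t(k\xi),\qquad \psi_t(k)\pi(a)=\psi_t(k\varphi_X(a))
\end{equation}
for all $k\in\cK(X)$.
The second identity shows that $\psi_t(\cK(X))$ is an ideal of the
$C^*$-algebra which it generates together with $\pi(A)$.
Hence $\pi(A)+\psi_t(\cK(X))$ is closed.

\begin{definition}
A {\em path of length $n$} is a product $t(\xi_1)\cdots t(\xi_n)$ with
$\xi_i\in X$.
The path of length $0$ is a unit $1$ adjoined to $C^*(\pi,t)$.
A {\em monomial of type $(l,m)$} is an element $v\pi(a)w^*$, where $a\in A$
and $v,w$ are paths of lengths $l,m$.
It is {\em balanced} if $l=m$.
\end{definition}

\begin{lemma}\label{paths}
The following hold for every representation $(\pi,t)$.
\begin{enumerate}
\item If $y$ is a monomial of type $(l,m)$ and $u$ is a path of length
$n>m$, then $yu$ is a path of length $n-m+l$.
\item If $w,u$ are paths of the same positive length, then $w^*u\in\pi(A)$.
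\item The finite sums of monomials are dense in $C^*(\pi,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path of positive length absorbs a factor $\pi(a)$ on its left.
Let $w,u$ be paths of lengths $m,n$, and replace $t(\xi)^*t(\eta)$ by
$\pi(\ip{\xi}{\eta}_X)$ repeatedly in $w^*u$.
We get a path of length $n-m$ if $n>m$, the adjoint of a path of length
$m-n$ if $n<m$, and an element of $\pi(A)$ if $n=m>0$.
This proves (i) and (ii), and shows that the finite sums of monomials form
a $*$-algebra.
Its closure contains $\pi(A)$, and contains $t(X)$ because $XA$ is dense
in $X$.
\end{proof}

\section{The $C^*$-algebras $\cO_X$ and $\cT_X$}\label{SecAlg}

\begin{definition}
Let $J_X$ be the ideal of those $a\in A$ for which $\varphi_X(a)\in\cK(X)$
and $a\ker\varphi_X=0$.
For a representation $(\pi,t)$ and $a\in J_X$, we put
$$\delta_t(a)=\pi(a)-\psi_t(\varphi_X(a)).$$
We call $(\pi,t)$ {\em covariant} if $\delta_t(J_X)=0$.
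\end{definition}

By \eqref{psi}, every representation satisfies
\begin{equation}\label{delta}
\delta_t(a)t(\xi)=0\qquad (a\in J_X,\ \xi\in X).
\end{equation}

\begin{lemma}[{\cite[Proposition 3.3]{Ka1}}]\label{JX}
Let $(\pi,t)$ be injective, and suppose that $\pi(a)=\psi_t(k)$ with
$a\in A$ and $k\in\cK(X)$.
Then $k=\varphi_X(a)$ and $a\in J_X$.
\end{lemma}

\begin{proof}
Multiplying on the right by $t(\xi)$ gives $t(\varphi_X(a)\xi)=t(k\xi)$,
so $\varphi_X(a)=k$.
Multiplying on the right by $\pi(b)$ with $b\in\ker\varphi_X$ gives
$\pi(ab)=\psi_t(k\varphi_X(b))=0$, so $ab=0$.
\end{proof}

\begin{definition}
We write $(\pi_X,t_X)$ for the universal covariant representation, and
put $\cO_X=C^*(\pi_X,t_X)$.
More generally, for an ideal $J$ of $A$ contained in $J_X$, we write
$(\pi_J,t_J)$ for the representation which is universal among those with
$\delta_t(J)=0$, and put $\cO(J,X)=C^*(\pi_J,t_J)$.
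The {\em Toeplitz algebra} is $\cT_X=\cO(0,X)$.
\end{definition}

The algebras $\cO(J,X)$ are relative Cuntz-Pimsner algebras in the sense
of \cite{MS}.
Universality means that each representation with $\delta_t(J)=0$ induces
a {\em natural surjection} $\rho\colon\cO(J,X)\to C^*(\pi,t)$, a
$*$-homomorphism with $\rho\circ\pi_J=\pi$ and $\rho\circ t_J=t$.

\begin{definition}
A {\em gauge action} for $(\pi,t)$ is a family $\{\beta_z\}_{z\in\T}$ of
$*$-endomorphisms of $C^*(\pi,t)$ with $\beta_z\circ\pi=\pi$ and
$\beta_z\circ t=zt$.
\end{definition}

The map $\beta_z$ multiplies a monomial of type $(l,m)$ by $z^{l-m}$.
Hence $z\mapsto\beta_z(x)$ is continuous for every $x$ by
Lemma \ref{paths} (iii).
The universal representations above admit gauge actions, since $(\pi,zt)$
is a representation with $\delta_{zt}=\delta_t$ whenever $(\pi,t)$ is a
representation.

\section{Elements which annihilate paths}\label{SecAnn}

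In this section, $(\pi,t)$ is any representation of $X$.

\begin{lemma}\label{longest}
Let $c\in C^*(\pi,t)$ be non-zero, and suppose that for some $n$ we have
$cu=0$ for all paths $u$ of length $n$.
Then there is a path $w$ such that $x=w^*c^*cw$ satisfies $x\neq 0$ and
$xt(X)=0$.
\end{lemma}

\begin{proof}
We have $c1\neq 0$, and $cu=0$ for all paths $u$ of length at least $n$.
Take $w$ of maximal length with $cw\neq 0$.
\end{proof}

\begin{lemma}\label{vacuum}
A self-adjoint element $x\in C^*(\pi,t)$ with $xt(X)=0$ belongs to
$\pi(A)+\psi_t(\cK(X))$.
\end{lemma}

\begin{proof}
Let $\{e_\lambda\}$ be an approximate unit of $\cK(X)$, and consider the
positive contractions $p_\lambda=1-\psi_t(e_\lambda)$.
Since $x\psi_t(\cK(X))=0$, we have $p_\lambda xp_\lambda=x$.
Since $p_\lambda t(\xi)=t(\xi-e_\lambda\xi)\to 0$ for $\xi\in X$, we have
$p_\lambda yp_\lambda\to 0$ for each monomial $y$ of a type other than
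$(0,0)$.
Given $\varepsilon>0$, choose $a\in A$ and a finite sum $y$ of such
monomials with $\|x-\pi(a)-y\|<\varepsilon$.
Then $\|x-p_\lambda\pi(a)p_\lambda\|<2\varepsilon$ for large $\lambda$.
The element $p_\lambda\pi(a)p_\lambda$ lies in $\pi(A)+\psi_t(\cK(X))$,
and this set is closed.
\end{proof}

\begin{proposition}\label{ideal}
Suppose that $(\pi,t)$ admits a gauge action $\beta$.
Let $I$ be a non-zero $\beta$-invariant ideal of $C^*(\pi,t)$ with
$\pi^{-1}(I)=0$.
Then $0\neq\delta_t(a)\in I$ for some $a\in J_X$.
\end{proposition}

\begin{proof}
Let $q$ be the quotient map by $I$.
Averaging a non-zero positive element of $I$ over $\beta$, we get a
non-zero element $h\in I$.
Averaging is contractive, fixes balanced monomials and kills the others.
So there is a finite sum $y$ of balanced monomials with
$\|h-y\|<\|h\|/2$.
Then
$$\|q(y)\|=\|q(y-h)\|<\|h\|/2<\|y\|.$$
Thus $q$ is not isometric on the $C^*$-algebra $C^*(y)$ generated by $y$,
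and there is a non-zero element $c\in C^*(y)\cap I$.

Take $n$ larger than the lengths of all paths appearing in $y$.
By Lemma \ref{paths} (i), left multiplication by $y$ or $y^*$ preserves
the linear span of the paths of length $n$.
Hence $u^*C^*(y)u\subset\pi(A)$ for each such path $u$, by
Lemma \ref{paths} (ii) and continuity.
In particular $u^*c^*cu\in\pi(A)\cap I=0$, that is, $cu=0$.

Now Lemmas \ref{longest} and \ref{vacuum} give a non-zero element
$\pi(a)-\psi_t(k)$ of $I$.
Lemma \ref{JX}, applied to the injective representation
$(q\circ\pi,q\circ t)$, shows that $a\in J_X$ and $k=\varphi_X(a)$.
\end{proof}

\section{Injective covariant representations}\label{SecInj}

In this section, we show that imposing covariance never destroys
injectivity.

\begin{proposition}\label{N}
Let $(\pi,t)$ be an injective representation, and $N$ be the ideal of
$C^*(\pi,t)$ generated by $\delta_t(J_X)$.
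Then $\pi(A)\cap N=0$.
\end{proposition}

\begin{proof}
Let $C^*(\pi,t)$ act faithfully on a Hilbert space.
For $n\geq 1$, let $V_n$ be the closed linear span of the ranges of the
paths of length $n$, which is invariant under $\pi(A)$.
The ideal $N$ is the closed linear span of the elements $x\delta_t(a)y$,
where $x\in C^*(\pi,t)$, $a\in J_X$ and $y$ is a monomial.
By Lemma \ref{paths} (i) and \eqref{delta}, each of them vanishes on $V_n$
for all large $n$.
Hence $\|h|_{V_n}\|\to 0$ for every $h\in N$.

Suppose that $\pi(A)\cap N\neq 0$.
Then for some $n$ the representation of this $C^*$-algebra on $V_n$ is not
isometric, so its kernel contains an element $c\neq 0$.
The element $w^*c^*cw$ given by Lemma \ref{longest} lies in $\pi(A)\cap N$
by Lemma \ref{paths}.
Write it as $\pi(b)$.
Then $b=b^*\neq 0$ and $\pi(b)t(X)=0$, so $b\in\ker\varphi_X$.

We claim that $\delta_t(a)y\pi(b)=0$ for every $a\in J_X$ and every monomial
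$y=u\pi(a')v^*$.
If $u$ has positive length, then $\delta_t(a)u=0$.
If $v$ has positive length, then $v^*\pi(b)=0$.
In the remaining case, $a'b\in\ker\varphi_X$ gives
$$\delta_t(a)\pi(a'b)=\pi(aa'b)-\psi_t\big(\varphi_X(a)\varphi_X(a'b)\big)=0.$$
Thus $N\pi(b)=0$.
Since $\pi(b)\in N$, we get $\pi(b)^2=0$, a contradiction.
\end{proof}

It remains to exhibit one injective representation.
The usual Fock construction on a Hilbert space does this
(cf.\ \cite{Pi,FR}).
For $\cO_X$, we need only assertion (i) below, with $J=0$.

\begin{lemma}\label{Fock}
For each ideal $J$ of $A$, there is a representation $(\pi,t)$ such that
\begin{enumerate}
\item $\ker\pi\subset J$,
\item for $a\in J_X$, we have $\delta_t(a)=0$ if and only if $a\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $*$-representation $\sigma_0$ of $A$ with kernel $J$ on a Hilbert
space $H_0$.
Recursively, let $H_{n+1}=X\otimes_{\sigma_n}H_n$ be the Hilbert space with
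inner product
$$\ip{\xi\otimes h}{\eta\otimes h'}=\ip{h}{\sigma_n(\ip{\xi}{\eta}_X)h'},$$
and put $\sigma_{n+1}(a)=\varphi_X(a)\otimes 1$ \cite[Chapter 4]{La}.
On $\bigoplus_{n\geq 0}H_n$, set $\pi=\bigoplus_n\sigma_n$ and
$t(\xi)h=\xi\otimes h\in H_{n+1}$ for $h\in H_n$.
These formulas show that $(\pi,t)$ is a representation satisfying (i).
The operator $\delta_t(a)$ vanishes on $H_n$ for $n\geq 1$ by \eqref{delta},
and equals $\sigma_0(a)$ on $H_0$ because $t(X)^*H_0=0$.
This gives (ii).
\end{proof}

\begin{corollary}\label{inj}
The representation $(\pi_X,t_X)$ is injective.
\end{corollary}

\begin{proof}
Lemma \ref{Fock} with $J=0$ gives an injective representation.
Its image modulo $N$ is covariant, and is injective by Proposition \ref{N}.
This image factors through $(\pi_X,t_X)$.
\end{proof}

\section{The gauge-invariant uniqueness theorems}\label{SecGIUT}

We can now prove the main theorem.

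\begin{theorem}[{\cite[Theorem 6.4]{Ka1}}]\label{GIUT}
Let $X$ be a $C^*$-correspondence and $(\pi,t)$ be a covariant
representation of $X$.
The following are equivalent.
\begin{enumerate}
\item The natural surjection $\rho\colon\cO_X\to C^*(\pi,t)$ is an
isomorphism.
\item The representation $(\pi,t)$ is injective and admits a gauge action.
\end{enumerate}
\end{theorem}

\begin{proof}
The representation $(\pi_X,t_X)$ admits a gauge action, and is injective by
Corollary \ref{inj}.
So (i) implies (ii).
Assume (ii).
Then $\rho$ intertwines the two gauge actions, so $\ker\rho$ is invariant,
and $\pi_X^{-1}(\ker\rho)=\ker\pi=0$.
Since $\delta_{t_X}(J_X)=0$, Proposition \ref{ideal} forces $\ker\rho=0$.
\end{proof}

The theorem for $\cO(J,X)$ needs no further work.
For a representation $(\pi,t)$, put
$I'_{(\pi,t)}=\pi^{-1}\big(\psi_t(\cK(X))\big)$.

\begin{theorem}[{cf.\ \cite[Section 11]{Ka2}, \cite{Kak}}]\label{GIUTJ}
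Let $J$ be an ideal of $A$ contained in $J_X$, and $(\pi,t)$ be a
representation with $\delta_t(J)=0$.
The natural surjection $\rho\colon\cO(J,X)\to C^*(\pi,t)$ is an isomorphism
exactly when $(\pi,t)$ is injective, admits a gauge action and has
$I'_{(\pi,t)}=J$.
\end{theorem}

\begin{proof}
By Lemma \ref{JX}, every injective representation satisfies
$$I'_{(\pi,t)}=\{a\in J_X\mid\delta_t(a)=0\}.$$
The representation $(\pi_J,t_J)$ admits a gauge action, is injective by
Corollary \ref{inj}, and has $I'_{(\pi_J,t_J)}=J$ by Lemma \ref{Fock} (ii).
So the three conditions are necessary.
If they hold and $\ker\rho\neq 0$, then Proposition \ref{ideal} gives
$a\in J_X$ with $\delta_{t_J}(a)\neq 0$ and $\delta_t(a)=0$.
The former implies $a\notin J$ and the latter $a\in I'_{(\pi,t)}=J$, which
is absurd.
\end{proof}

Since $\ker\pi\subset I'_{(\pi,t)}$, injectivity can be omitted from the
conditions when $J=0$.
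This case is the uniqueness theorem for $\cT_X$ \cite[Theorem 6.2]{Ka1}.
We also recover the description of $\cO_X$ as a smallest algebra.

\begin{corollary}[{cf.\ \cite[Section 7]{Ka2}}]
If a representation $(\pi,t)$ is injective and admits a gauge action, then
there is a surjective $*$-homomorphism $C^*(\pi,t)\to\cO_X$ carrying
$(\pi,t)$ to $(\pi_X,t_X)$.
\end{corollary}

\begin{proof}
The gauge action fixes each $\delta_t(a)$, so it descends to
$C^*(\pi,t)/N$.
Proposition \ref{N} and Theorem \ref{GIUT} identify this quotient with
$\cO_X$.
\end{proof}

For injective left actions, Theorem \ref{GIUT} goes back to
\cite[Theorem 4.1]{FMR}, and in \cite{MT} the general case is reduced to
that one by adding tails.
Averaging over the gauge action is common to these proofs and ours.
The statement of Proposition \ref{ideal} is known as a consequence of the
classification of gauge-invariant ideals in \cite{Ka2} (see also
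\cite{CKO}), which rests on the uniqueness theorem.

Section \ref{SecAnn} is closest to the proof of Kakariadis \cite{Kak}.
Compression by elements of $t(X)$ and the use of an approximate unit of
$\cK(X)$ both appear in his inductive step (see also
\cite[Proposition 5.11]{Ka1}), and Lemmas \ref{longest} and \ref{vacuum}
adapt these two devices.
The estimate which produces $c$ is the familiar one for ideals in inductive
limits.
The difference is that we apply it to the singly generated algebra
$C^*(y)$, and that our two lemmas hold in all of $C^*(\pi,t)$.
This is why we need neither the representations of $\cK(X^{\otimes n})$
for $n\geq 2$ nor the filtration built from them.

In Section \ref{SecInj}, the idea of playing decay along long paths against
the isometry of injective $*$-homomorphisms comes from
\cite[Proposition 4.9]{Ka1}, whose proof is followed in \cite{Kak}.
That proof requires the ideal $\cK({\mathcal F}(X)J_X)$ of operators on the
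Fock module ${\mathcal F}(X)$, and the injectivity of $k\mapsto k\otimes\id$
on each $\cK(X^{\otimes n}J_X)$.
A second use of Lemma \ref{longest} replaces these, and applies to every
injective representation.

\end{document}
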